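# Smooth resolutions of torsional heterotic $\mathbb Z_N\times\mathbb Z_M$ orbifolds without five-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing resolutions of heterotic orbifolds with discrete torsion concern $T^6/\mathbb Z_2\times\mathbb Z_2$ and invoke NS5-branes. This paper treats the other seven $\mathbb Z_N\times\mathbb Z_M$ point groups in the standard embedding. For $\mathbb Z_3\times\mathbb Z_3$ and $\mathbb Z_2\times\mathbb Z_4$, smooth compact resolutions are constructed from the massless twisted states of the torsional theory. Their gauge bundles solve the Hermitian Yang–Mills equations and satisfy the Bianchi identity without five-branes. If the blowup modes on fixed tori generate Abelian fluxes, the five remaining point groups have no resolution, even when five-branes are allowed. Three of them are excluded for every choice of twisted blowup modes.

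## 1. Introduction

Discrete torsion [1] changes which twisted states of an orbifold survive the projections [3,4]. In theories with $(2,2)$ worldsheet supersymmetry it removes Kähler blowup modes, so that singularities may remain [2,5]. The heterotic string has further twisted states, whose vacuum expectation values (VEVs) generate $(0,2)$ resolutions [8,9]. One may therefore ask whether a torsional heterotic orbifold can be made completely smooth, and whether five-branes are needed to do so.

Faraggi, Groot Nibbelink and Hurtado Heredia [6] studied this for $T^6/\mathbb Z_2\times\mathbb Z_2$ using gauged linear sigma models (GLSMs). Groot Nibbelink [7] extended their analysis to blowup modes with oscillators. Both works find mixed worldsheet anomalies and cancel them with logarithmic Fayet–Iliopoulos terms, which describe NS5-branes. That point group is special, because its torsional spectrum is just the charge conjugate of the torsion-free one. For the other point groups torsion alters the size of the chiral spectrum. For example, the numbers of families and anti-families change from $(84,0)$ to $(3,27)$ for $\mathbb Z_3\times\mathbb Z_3$, and from $(61,1)$ to $(21,9)$ for $\mathbb Z_2\times\mathbb Z_4$ [3,11].

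This paper considers these other point groups, acting on a product of three large two-tori, in the $E_8\times E_8$ standard embedding without Wilson lines. As in refs. [6–9], a *resolution* is a smooth projective crepant resolution $X$ with a holomorphic gauge bundle $\mathcal V$ that has two properties:

- Outside the exceptional divisors, $\mathcal V$ is the flat orbifold bundle.
- Along each exceptional divisor, $\mathcal V$ is generated by massless twisted states of the corresponding sector and fixed locus.

A resolution is called *torus-Abelian* if the blowup modes on fixed tori have no oscillators and produce the usual line bundle flux on the slices transverse to these tori. This places no restriction on the modes at fixed points.

**Main result.** *Let the discrete torsion be non-trivial.*

1. *The $\mathbb Z_3\times\mathbb Z_3$ and $\mathbb Z_2\times\mathbb Z_4$ orbifolds have torus-Abelian resolutions with trivial hidden bundle and $c_2(\mathcal V)=c_2(X)$ in $H^4(X,\mathbb Q)$. Their bundles solve the Hermitian Yang–Mills equations for Kähler classes arbitrarily close to the orbifold limit. No five-branes are present.*
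2. *The $\mathbb Z_4\times\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_6'$ orbifolds have no torus-Abelian resolution that satisfies the Bianchi identity, with or without five-branes.*
3. *The $\mathbb Z_2\times\mathbb Z_6$, $\mathbb Z_3\times\mathbb Z_6$ and $\mathbb Z_6\times\mathbb Z_6$ orbifolds have no resolution.*

Section 2 determines the available blowup modes. Section 3 turns them into bundles and derives criteria for anomaly cancellation and stability. Section 4 proves the three statements, and Section 5 compares them with earlier work and states their limitations.

## 2. Discrete torsion on $\mathbb Z_N\times\mathbb Z_M$ orbifolds

The point group $G$ acts on the coordinates $z_u$ of $T^6=T_1\times T_2\times T_3$ by characters $\chi_u$, with $\chi_1\chi_2\chi_3=1$. The twists $v$ of $\mathbb Z_N\times\mathbb Z_M$ are the vectors in $\frac1N\mathbb Z\times\frac1M\mathbb Z\times\frac1M\mathbb Z$ with integer sum, taken modulo $\mathbb Z^3$. The group $\mathbb Z_2\times\mathbb Z_6'$ is generated by $\mathbb Z_2\times\mathbb Z_2$ and $(\frac13,\frac13,\frac13)$. Discrete torsion is an alternating bicharacter $\varepsilon$ of $G$, and $\varepsilon_v$ denotes the character $\varepsilon(v,\cdot)$.

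Exceptional divisors correspond to the fixed loci of twists with $0\le v_u<1$ and $\sum_u v_u=1$. Their blowup modes are the chiral multiplets with right-moving momentum $v$ [9].

To list these, decompose $E_8\supset SU(3)\times E_6$. For $w\in\mathbb R^3$ put $n=\sum_u w_u$. Let $P=(w;\mu)$ be the vector whose $SU(3)$ part is the traceless part of $w$ and whose $E_6$ part is $\mu$. Then

$$
P\cdot P'=w\cdot w'+\mu\cdot\mu'-\tfrac13nn'. \tag{1}
$$

The shifted momenta in sector $v$ have $\delta=w-v\in\mathbb Z^3$. One may take $n\in\{0,\pm1\}$, and $\mu$ lies in the $E_6$ weight class $n$, where $n=1$ is the class of the $\mathbf{27}$.

Massless states with oscillator level $\widetilde N$ obey

$$
P^2+2\widetilde N=1+v^2<2 .
$$

Hence the hidden momentum vanishes, and $\mu$ is zero or a weight of $\mathbf{27}$ or $\overline{\mathbf{27}}$, with $\mu^2=\frac43$. In terms of the unit vectors $e_k$ of $\mathbb Z^3$, the mass condition becomes

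$$
\sum_k v_k\,|\delta+e_k|^2+2\widetilde N=2-|n| . \tag{2}
$$

Each $\delta+e_k$ is an integer vector with sum $n$, and at least two entries $v_i,v_j$ are positive. Below, $k$ denotes the third index.

- For $n=\pm1$, equation (2) forces $\widetilde N=0$, and $\delta+e_u$ must have norm one whenever $v_u>0$. This gives $\delta=0$, or $\delta=-e_i-e_j$ with $v_k=0$.
- For $n=0$, one solution is $\delta=-e_u$ with $\widetilde N=v_u$. Otherwise $\widetilde N=0$ and both $\delta+e_i$ and $\delta+e_j$ are $SU(3)$ roots. This gives $\delta=e_k-e_i-e_j$ with $v_k=0$.

Denote the oscillators of level $v_u$ and $1-v_u$ by $z_u$ and $\bar z_u$. A state with oscillator content $z^m\bar z^{\bar m}$ has character $\chi^{\delta+m-\bar m}$. The projection condition [4,7] says that it survives when this character equals $\varepsilon_v$ on the subgroup preserving its fixed locus. Table 1 collects the result.

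*Table 1. Massless twisted states before projection. The last three rows require $v_k=0$.*

| State | $w$ | Oscillators | Character |
|---|---|---|---|
| $\mathbf{27}$ | $v$ | none | $1$ |
| singlet | $v-e_j$, $v_j>0$ | total level $v_j$ | $\chi^{m-\bar m}/\chi_j$ |
| $\overline{\mathbf{27}}$ | $v-e_i-e_j$ | none | $\chi_k$ |
| singlet $S_+$ | $v-e_i-e_j+e_k$ | none | $\chi_k^2$ |
| singlet $S_-$ | $v-e_k$ | none | $\chi_k^{-1}$ |

## 3. Gauge bundles generated by twisted states

### 3.1 The resolved geometry

The threefold $X$ is glued from toric resolutions of the local singularities [10]. An exceptional divisor $E$ with twist $v_E$ satisfies $\mathrm{ord}_E\,z_u=v_{E,u}$. It is called a *torus divisor* or a *point divisor* according to the fixed locus below it. Point divisors are denoted by $F$, and they are mutually disjoint in all models below. The strict transform of a local plane $z_u=0$ is denoted by $D_u$ and is assigned $v=e_u$ and $w=0$.

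The vector fields tangent to all exceptional divisors are the invariant combinations $\sum_u f_u\partial_u$ with $\mathrm{ord}_Ef_u\ge v_{E,u}$. They form a sum of three line bundles, and the quotient of $TX$ by this sum is $\bigoplus_E\mathcal O_E(E)$. Therefore

$$
\mathrm{ch}(TX)=\sum_u e^{-\sum_E v_{E,u}E}+\sum_E\big(e^E-1\big). \tag{3}
$$

Kähler classes are written as $J=J_0-\sum_E h_EE$, where $J_0$ is the flat class with torus areas $R_u$. The heights $h_E$, extended by zero on the $D_u$, define piecewise linear functions on the local toric diagrams.

The concave functions form a polyhedral cone of relatively base point free classes. So if $h$ is concave and of small size $t$, then

$$
J=(1-s)J_0+sJ_1,\qquad J_1\ \text{nef},\qquad s=O(t). \tag{4}
$$

This class is Kähler when $h$ is strictly concave on the chosen triangulations.

### 3.2 Construction of the bundle

Assign a state $P_E=(w_E;\mu_E)$ without oscillators to each torus divisor. At each point divisor $F$, give VEVs $\phi_j$ to singlets with momentum $v_F-e_j$ and a single oscillator $z_{\sigma(j)}$. Put $w_F=v_F$ and

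$$
s_F=\sum_j\phi_j\,z_{\sigma(j)}\,\partial_j . \tag{5}
$$

All terms of $s_F$ have the same character $\varepsilon_{v_F}$. The bundle is built in four steps.

**Line bundles.** The invariant sections $\sum_uf_u\partial_u$ with $\mathrm{ord}_Ef_u\ge w_{E,u}$ for all exceptional $E$ form a bundle $\bigoplus_uL_u$, with $c_1(L_u)=-\sum_Ew_{E,u}E$. This is the Abelian flux of ref. [8], written in terms of filtrations as in ref. [12].

**Shearing.** Along some mutually disjoint torus divisors, the same order conditions are imposed in a different frame. Let $E$ lie over a torus $z_1=z_2=0$ and be disjoint from $D_3$. Suppose that for a fixed $j\in\{1,2\}$ every $s_F$ on this torus contains the terms $\phi_jz_3\partial_j+\phi_3z_2\partial_3$. Suppose also that

$$
\sum_{F\text{ on the torus}}\phi_3/\phi_j=0 . \tag{6}
$$

Then there is an elliptic function $\zeta(z_3)$ whose only poles are simple ones at these fixed points, with residues $\phi_3/\phi_j$. Averaging over $G$ gives $\zeta$ the character $\chi_3^{-1}$ without changing its residues. Since $\chi_3/\chi_j=\chi_2/\chi_3$, the vector

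$$
\partial_j'=\partial_j+\zeta(z_3)\,z_2\,\partial_3 \tag{7}
$$

transforms like $\partial_j$. It replaces $\partial_j$ in the order conditions along $E$.

Assume that every other exceptional divisor $E'$ meeting $E$ obeys

$$
\mathrm{ord}_{E'}(\zeta z_2)\ge w_{E',3}-w_{E',j}. \tag{8}
$$

Then both frames define the same sheaf near $E$, outside $E$ itself. The resulting sheaf $V^\flat$ is a sum of line bundles in the sheared frame near $E$, and in the original frame elsewhere. It is therefore locally free. Scaling $\zeta$ to zero deforms it to $\bigoplus_u L_u$, so the two have the same Chern classes.

Condition (8) holds for $E'=F$, because $v_{F,j}=v_{F,2}=v_{F,3}$. Moreover, $(\phi_3-\phi_jz_3\zeta)z_2\partial_3$ vanishes on $F$ as a section of $V^\flat$. Hence *the $\partial_3$ term of $s_F|_F$ is absent in the sheared frame*.

**Fermionic gauging.** Let $E$ be any divisor meeting $F$, including the $D_u$. As a section of $V^\flat|_F$, the $j$-th term of $s_F$ vanishes along $E$ to order

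$$
v_{E,\sigma(j)}-w_{E,j}. \tag{9}
$$

Let $o_E$ be the smallest of these orders among the terms present in the frame used along $E$. Assume the following regularity condition.

**(R)** One has $o_{D_u}=0$, and at each point of $F$ a single term of $s_F$ attains $o_E$ for all divisors $E$ through that point.

Then $s_F$ spans a line subbundle $S_F\subset V^\flat|_F$, with class $S_F=\sum_Eo_EE$. Define

$$
V=\ker\Big(V^\flat\big(\textstyle\sum_F F\big)\longrightarrow\bigoplus_F\big(V^\flat|_F/S_F\big)\otimes\mathcal O_F(F)\Big).
$$

This is an elementary transformation along smooth divisors [13], so $V$ is locally free. It is the geometric form of the fermionic gauging

$$
\delta\Lambda_j=\phi_jz_{\sigma(j)}\Xi,\qquad \delta\Lambda'=\Phi'\Xi,
$$

where $\Phi'=0$ defines $F$. Refs. [7,9] associate such gaugings with oscillator states. Since $V/V^\flat=\bigoplus_F S_F\otimes\mathcal O_F(F)$,

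$$
\mathrm{ch}(V)=\sum_ue^{-\sum_Ew_{E,u}E}+\sum_Fe^{S_F}\big(e^F-1\big). \tag{10}
$$

**Embedding in $E_8$.** The determinant of $V$ is $\mathcal O(-\sum n_EE)$, where the sum runs over torus divisors only. Transition functions $g$ of $V$ and $t_E$ of $\mathcal O(-E)$ combine to

$$
\Big(g\prod_Et_E^{-n_E/3},\ \prod_Et_E^{\mu_E}\Big)\in\big(SL_3\times E_6^{\mathbb C}\big)/\mathbb Z_3 .
$$

The cube roots cause no ambiguity, because $\mu_E$ lies in the class $n_E$. This defines the $E_8$ bundle $\mathcal V$. The hidden bundle is trivial.

### 3.3 Cancellation of anomalies

In the normalisation appropriate to $SU(3)$ bundles,

$$
-2c_2(\mathcal V)=2\,\mathrm{ch}_2(V)-\tfrac13c_1(V)^2+\Big(\sum_E\mu_EE\Big)^2 .
$$

Inserting (1), (3) and (10), the terms proportional to $F^2$ cancel and one obtains

$$
\begin{aligned}
2c_2(X)-2c_2(\mathcal V)={}&\sum_E\big(P_E^2-v_E^2-1\big)E^2+\sum_{E\ne E'}\big(P_E\cdot P_{E'}-v_E\cdot v_{E'}\big)EE'\\
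&+2\sum_{E,F}\big(\delta_E\cdot v_F+o_E\big)EF .
\end{aligned} \tag{11}
$$

Here $E$ and $E'$ run over torus divisors. The first sum vanishes by the mass condition. The Bianchi identity therefore holds without five-branes if

$$
P_E\cdot P_{E'}=v_E\cdot v_{E'},\qquad o_E=-\delta_E\cdot v_F \tag{12}
$$

for all pairs of distinct divisors that intersect.

### 3.4 Stability

By the Donaldson–Uhlenbeck–Yau theorem [15], $\mathcal V$ solves the Hermitian Yang–Mills equations if $V$ is polystable and

$$
\sum_E\mu_E\,\mathrm{vol}(E)=0,\qquad \mathrm{vol}(E)=\tfrac12J^2E . \tag{13}
$$

Define

$$
y_u=\sum_Ew_{E,u}\,\mathrm{vol}(E),\qquad \mathcal F=\sum_F\mathrm{vol}(F),
$$

where the first sum includes the point divisors.

**Criterion.** *Let $W$ be $V$, or a direct summand of $V$ spanned by two of the $\partial_u$. Suppose that these $\partial_u$ have distinct characters and equal $y_u$. Suppose that each $s_F$ involves exactly these $\partial_u$, with non-zero coefficients. Then $W$ is stable for all sufficiently small Kähler heights.*

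The proof is an elementary instance of the openness of stability near a nef class [14]. Let $\mathcal S\subset W$ be a proper saturated subsheaf of rank $k$. Embed $\Lambda^kW$ in $\bigoplus_{|I|=k}M_I$, where $M_I$ is generated by $\bigwedge_{u\in I}\partial_u$ with sufficiently high poles along the exceptional divisors. The degrees of $W$ and of the $M_I$ are $O(t)$.

Suppose first that $\det\mathcal S$ maps non-trivially to two different $M_I$. If both maps vanished only on exceptional divisors, their ratio would be a nowhere vanishing holomorphic function on $T^6$ minus the fixed loci. Such a function is constant by Hartogs' theorem. This is impossible, because the ratio has a non-trivial character. So one of the maps vanishes on a non-exceptional divisor $D$. By (4),

$$
\deg\mathcal S\le O(t)-\tfrac12(1-s)^2J_0^2D .
$$

Volumes of divisors in $T^6$ have a positive lower bound. Hence these subsheaves do not destabilise $W$ once $t$ is small, uniformly in $\mathcal S$.

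Otherwise $\mathcal S$ is spanned by the $\partial_u$ with $u$ in a single set $I$. The shear (7) is unipotent, and $s_F$ does not lie in this span. Therefore $\det\mathcal S$ has order at least $\sum_{u\in I}w_{E,u}$ along every exceptional divisor. If $y$ is the common value of the $y_u$, the slope of $\mathcal S$ is at most $-y$. The slope of $W$ is $-y+\mathcal F/\mathrm{rk}\,W$, which is strictly larger. This proves the criterion.

## 4. Resolutions with torsion

Fix weights $\mu_1,\mu_2,\mu_3$ of the $\mathbf{27}$ that sum to zero. They satisfy $\mu_i\cdot\mu_j=-\frac23$ for $i\ne j$.

### 4.1 The orbifold $T^6/\mathbb Z_3\times\mathbb Z_3$

There are 27 fixed points, labelled by $(x_1,x_2,x_3)\in\mathbb Z_3^3$. Each carries a divisor $F$ with twist $(\frac13,\frac13,\frac13)$. Each of the nine fixed tori parallel to $T_u$ carries two divisors $A_u$ and $B_u$.

At every fixed point, choose the triangulation that joins $F$ to all nine boundary points. Their cyclic order is

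$$
D_1,\ B_3,\ A_3,\ D_2,\ B_1,\ A_1,\ D_3,\ B_2,\ A_2 .
$$

The heights $h_A=h_B=t$ and $h_F=3t$ are strictly concave.

Exchanging two of the $T_u$ interchanges the two non-trivial torsions, so it suffices to take $\varepsilon_{A_u}=\chi_u$. Then $\varepsilon_{B_u}=\chi_u^2$, and

$$
\varepsilon_F=\chi_3/\chi_1=\chi_1/\chi_2=\chi_2/\chi_3 .
$$

By Table 1, only three states survive at $F$, and all of them have oscillators. Switch on all three:

$$
s_F=\omega^{x_3}z_3\,\partial_1+\omega^{x_1}z_1\,\partial_2+\omega^{x_2}z_2\,\partial_3,\qquad \omega=e^{2\pi i/3}.
$$

The modes on the torus divisors are given in Table 2.

*Table 2. Blowup data for $\mathbb Z_3\times\mathbb Z_3$. The other divisors follow by cyclic permutation. The order in square brackets belongs to the term removed by the shear.*

| Divisor | $v$ | State | $w$ | Orders (9) | $-\delta\cdot v_F$ |
|---|---|---|---|---|---|
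| $D_1$ | $(1,0,0)$ | | $0$ | $0,\ 1,\ 0$ | |
| $B_3$ | $(\frac23,\frac13,0)$ | $S_+$ | $(-\frac13,-\frac23,1)$ | $\frac13,\ \frac43,\ [-\frac23]$ | $\frac13$ |
| $A_3$ | $(\frac13,\frac23,0)$ | $\overline{\mathbf{27}}$ | $(-\frac23,-\frac13,0)$ | $\frac23,\ \frac23,\ \frac23$ | $\frac23$ |
| $D_2$ | $(0,1,0)$ | | $0$ | $0,\ 0,\ 1$ | |

Shear along $B_3$ with $j=1$, and cyclically along $B_1$ and $B_2$. The residue condition (6) holds because $\sum_{x_3}\omega^{x_2-x_3}=0$. Apart from point divisors, the only exceptional divisor meeting $B_3$ is $A_3$. For it, (8) reads $\frac23\ge\frac23$.

The first term of $s_F$ has minimal order in all four rows of Table 2. These rows cover one third of the toric charts of $F$, and their cyclic images cover the rest. So (R) holds.

The minimal orders agree with the last column. The only torus divisors that intersect are $A_u$ and $B_u$ over the same torus, and

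$$
P_A\cdot P_B=\tfrac49=v_A\cdot v_B .
$$

Thus (12) holds and $c_2(\mathcal V)=c_2(X)$.

Finally, take $R_1=R_2=R_3$ and give every divisor $A_u$ the weight $-\mu_u$. All these divisors have equal volume, so (13) is satisfied. Cyclic symmetry gives $y_1=y_2=y_3$, so $V$ is stable for small $t$. This proves the first statement for $\mathbb Z_3\times\mathbb Z_3$.

**Check of the chiral spectrum.** The weights just chosen break $E_6$ to $SO(8)$ and Abelian factors. To display the chirality of $V$, which does not depend on these weights, give all $A_u$ the same weight instead. This choice violates (13), but the index is topological. The bundle becomes

$$
V_4=V\oplus\mathcal O\big(-\textstyle\sum A\big),
$$

whose commutant contains $SO(10)$. The net number of families is $\int\mathrm{ch}_3(V_4)$, while $\int\mathrm{ch}_3(TX)=84$.

Consider the divisors $A=A_3$ and $B=B_3$ over one torus. They are ruled surfaces over $\mathbb P^1$, and each of the three point divisors on the torus cuts out a fibre in both. Hence

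$$
A^3=B^3=8,\quad A^2F=B^2F=-2,\quad ABF=1,\quad AF^2=BF^2=0 .
$$

The linear equivalences from $z_1$ and $z_2$ give

$$
AB(A+2B)=AB(2A+B)=-3,
$$

so $A^2B=AB^2=-1$. Put $p=\frac13(2A+B)$ and $q=\frac13(A+2B)$. Then $p^3=q^3=2$ and $p^2F=q^2F=-\frac23$. This torus contributes $p$ to $S_F$.

Now compare (3) and (10). The terms $F^3$ are the same in both. The terms linear in $F$ are

$$
\begin{aligned}
\text{in } 6\,\mathrm{ch}_3(V_4):&\quad -(p^2+q^2+B^2)F+3p^2F=\tfrac43,\\
\text{in } 6\,\mathrm{ch}_3(TX):&\quad -(p^2+q^2)F=\tfrac43 .
\end{aligned}
$$

The terms without $F$ are $p^3+q^3-A^3-B^3=-12$ and $+12$, respectively. Each of the 27 tori therefore lowers the index by four:

$$
\int_X\mathrm{ch}_3(V_4)=84-27\cdot4=-24=3-27 .
$$

This is the net number of families of the orbifold with torsion.

### 4.2 The orbifold $T^6/\mathbb Z_2\times\mathbb Z_4$

The exceptional divisors are as follows.

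- Sixteen points with stabiliser $G$ carry a divisor $F$ with twist $(\frac12,\frac14,\frac14)$.
- Four $\mathbb Z_4$ tori parallel to $T_1$ carry chains $a_2,b,a_3$.
- Six $\mathbb Z_2$ tori parallel to $T_1$ carry a divisor $b'$.
- Twelve tori parallel to $T_3$ carry a divisor $d_3$, and twelve parallel to $T_2$ carry a divisor $d_2$. In each set, eight have base $T_u/\mathbb Z_4$ and pass through two point divisors, while four have base $T_u/\mathbb Z_2$ and pass through none.

At the sixteen points, join $F$ to all boundary points, whose cyclic order is

$$
D_1,\ d_3,\ D_2,\ a_2,\ b,\ a_3,\ D_3,\ d_2 .
$$

There are 24 further fixed points, with stabiliser $\mathbb Z_2\times\mathbb Z_2$. At these, use the triangulation containing the edge from $D_1$ to $b'$. Then $d_2$ and $d_3$ never meet.

The non-trivial torsion has

$$
\varepsilon_{a_2}=\varepsilon_{a_3}=\chi_1,\qquad \varepsilon_b=1,\qquad \varepsilon_{d_u}=\chi_u^2,\qquad \varepsilon_F=\chi_3/\chi_2=\chi_2/\chi_3 .
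$$

Label the $\mathbb Z_4$ fixed points of $T_2$ and $T_3$ by $x_2,x_3\in\{0,1\}$. Choose

$$
s_F=z_3\,\partial_2+(-1)^{x_2+x_3}z_2\,\partial_3 ,
$$

together with the states in Table 3. All of them survive by Table 1.

*Table 3. Blowup data for $\mathbb Z_2\times\mathbb Z_4$. The other divisors follow from $2\leftrightarrow3$. The last two columns apply to divisors that meet $F$.*

| Divisor | $v$ | State | $w$ | Orders (9) | $-\delta\cdot v_F$ |
|---|---|---|---|---|---|
| $D_1$ | $(1,0,0)$ | | $0$ | $0,\ 0$ | |
| $d_3$ | $(\frac12,\frac12,0)$ | $S_+$ | $(-\frac12,-\frac12,1)$ | $\frac12,\ [-\frac12]$ | $\frac12$ |
| $D_2$ | $(0,1,0)$ | | $0$ | $0,\ 1$ | |
| $a_2$ | $(0,\frac34,\frac14)$ | $\overline{\mathbf{27}}$ | $(0,-\frac14,-\frac34)$ | $\frac12,\ \frac32$ | $\frac12$ |
| $b,\ b'$ | $(0,\frac12,\frac12)$ | $\mathbf{27}$ | $(0,\frac12,\frac12)$ | $0,\ 0$ | $0$ |

On two of the four chains, give $b$ the weight $\mu_1$ and give $a_2,a_3$ the weight $-\mu_2$. On the other two, exchange $\mu_1$ and $\mu_2$. Give three of the $b'$ the weight $\mu_1$ and the other three $\mu_2$.

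Shear with $j=2$ along those $d_3$ that meet point divisors, and symmetrically along $d_2$. The alternating signs in $s_F$ solve (6). Condition (8) holds on $b'$, because $\zeta$ is regular there and $w_{b',2}=w_{b',3}$.

The first term of $s_F$ has minimal order in every row of Table 3, and the second term does so in the mirror rows. Hence (R) holds, and the minimal orders again agree with the last column. For the intersecting torus divisors, (1) gives

$$
P_a\cdot P_b=-\tfrac12+\tfrac23+\tfrac13=v_a\cdot v_b,\qquad P_d\cdot P_{b'}=\tfrac14=v_d\cdot v_{b'} .
$$

So (12) holds and $c_2(\mathcal V)=c_2(X)$.

The bundle splits as $V=L_1\oplus W$. Take $R_2=R_3=R$, and let the heights depend only on the type $a$, $b$, $b'$, $d$ or $F$. Then $y_2=y_3$, so $W$ is stable for small heights.

Let $\mathcal A$, $\mathcal B$ and $\mathcal D$ be the total volumes of the divisors of type $a$, of types $b$ and $b'$, and of type $d$. Divisors of the same type parallel to $T_1$ have equal volumes. One finds

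$$
\sum_E\mu_E\,\mathrm{vol}(E)=\tfrac12(\mathcal B-\mathcal A)(\mu_1+\mu_2),
$$

$$
\deg L_1=\tfrac12(\mathcal D-\mathcal F),\qquad \deg W=\mathcal A-\mathcal B-\tfrac12(\mathcal D-\mathcal F).
$$

It remains to solve $\mathcal A=\mathcal B$ and $\mathcal D=\mathcal F$ inside the Kähler cone. Choose

$$
h_a=(\alpha+\tfrac12)t,\quad h_b=(\alpha+1)t,\quad h_{b'}=\tfrac12t,\quad h_d=\tfrac12\kappa t^2,\quad h_F=3t .
$$

The generic fibres of $a$ have area $\alpha t$, those of $b$ and $b'$ have area $t$, and those of $d$ have area $\kappa t^2$. Strict concavity requires these areas to be positive, together with

$$
h_F>h_a+h_d,\qquad h_{b'}>2h_d .
$$

All of this holds for $\alpha$ near $\frac54$, $\kappa>0$ and small $t$.

To leading order, the volume of a torus divisor is its fibre area times its base area. Moreover, $\mathrm{vol}(d)$ is divisible by the fibre area, since $d$ is a $\mathbb P^1$ bundle. Therefore

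$$
\frac{\mathcal A-\mathcal B}{t}=(4\alpha-5)R_1+O(t),\qquad \frac{\mathcal D-\mathcal F}{t^2}=8R\,\kappa-\mathcal F_0(\alpha)+O(t),
$$

and both expressions are polynomials in $t$, $\alpha$ and $\kappa$. Here $\mathcal F_0(\alpha)t^2$ is the total volume of the point divisors at $h_d=0$. It is positive, because $F$ is not contracted there.

At $t=0$ both expressions vanish for $\alpha=\frac54$ and $\kappa=\mathcal F_0/8R>0$. The Jacobian with respect to $(\alpha,\kappa)$ is triangular and invertible. The implicit function theorem then gives a solution for every small $t>0$. This completes the proof of the first statement.

### 4.3 The remaining point groups

A fixed locus through the origin is preserved by all of $G$, so its states must have character $\varepsilon_v$ on the whole group. For the twist $(\frac12,\frac12,0)$, Table 1 offers the characters

$$
\begin{aligned}
\text{without oscillators:}&\quad 1,\ \chi_3^{\pm1},\ \chi_3^2,\\
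\text{with oscillators:}&\quad 1,\ \chi_3,\ (\chi_1/\chi_2)^{\pm1},\ \chi_1^{-2},\ \chi_2^{-2}.
\end{aligned} \tag{14}
$$

**$\mathbb Z_2\times\mathbb Z_6$.** For $v=(\frac12,\frac12,0)$ the character $\varepsilon_v$ has order two. Here $\chi_1^2=1$ and $\chi_1/\chi_2=\chi_3$, while $\chi_2$ and $\chi_3$ have order six. No character in (14) has order two, so this divisor has no blowup mode.

**$\mathbb Z_6\times\mathbb Z_6$.** If $\varepsilon$ has order two, then so does $\varepsilon_v$ for $v=(\frac12,\frac12,0)$. The characters in (14) have order one, three or six, so no state survives.

If $\varepsilon$ has order three or six, take $v=(\frac13,\frac13,\frac13)$, for which $\varepsilon_v$ has order three. The available characters are $1$ and $\chi_i/\chi_j$ with $i\neq j$, and the latter have order six. Again no state survives.

**$\mathbb Z_3\times\mathbb Z_6$.** For $v=(\frac13,\frac23,0)$ one has $\varepsilon_v=\chi_3^{\pm2}$. Exchanging $T_2$ and $T_3$ inverts $\varepsilon$, so one may assume $\varepsilon_v=\chi_3^{-2}$. Using $\chi_1^3=1$, the available characters are as follows.

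- The states without oscillators have $1$, $\chi_3^{\pm1}$ and $\chi_3^2$.
- The oscillators $z_1,\bar z_2$ on $v-e_1$ give $1,\chi_3$.
- The oscillators $z_2,\bar z_1,z_1^2,z_1\bar z_2,\bar z_2^2$ on $v-e_2$ give $1,\chi_3,\chi_3,\chi_3^2,\chi_3^3$.

Since $\chi_3$ has order six, $\chi_3^{-2}$ does not occur. Together with the previous two cases, this proves the third statement.

**$\mathbb Z_2\times\mathbb Z_6'$.** For $v=(\frac12,\frac12,0)$ the character $\varepsilon_v$ has order two, while $\chi_3$ has order six. By (14), every surviving state has an oscillator. So there is no torus-Abelian resolution.

**$\mathbb Z_4\times\mathbb Z_4$.** A generic fibre $K$ of $X\to T_3/\mathbb Z_4$ is a K3 surface with four $A_3$ chains and six $A_1$ curves. A chain with line bundle vectors $P_k$ has instanton number

$$
\sum_kP_k^2-\sum_kP_k\cdot P_{k+1}.
$$

By (3), the tangent bundle gives the same expression with $P_k^2$ replaced by $v_k^2+1$ and $P_k\cdot P_{k+1}$ replaced by $v_k\cdot v_{k+1}$. For states without oscillators the squares agree, so the $A_1$ curves contribute no difference.

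On an $A_3$ chain, $v_k=(\frac k4,1-\frac k4,0)$ and $v_k\cdot v_{k+1}=\frac12$. The torsion is $\varepsilon_{v_k}=\chi_3^{k\ell}$ with $\ell=1,2$ or $3$. As $\chi_3$ has order four, Table 1 leaves exactly one multiplet without oscillators in each sector:

| $\ell$ | States for $k=1,2,3$ | $P_1\cdot P_2$ | $P_2\cdot P_3$ |
|---|---|---|---|
| 1 | $\overline{\mathbf{27}},\ S_+,\ S_-$ | $\frac12$ | $-\frac32$ |
| 2 | $S_+,\ \mathbf{27},\ S_+$ | $-\frac12$ | $-\frac12$ |
| 3 | $S_-,\ S_+,\ \overline{\mathbf{27}}$ | $-\frac32$ | $\frac12$ |

These products do not depend on the $E_6$ weights, since each involves a singlet. Every chain thus carries two instantons more than the tangent bundle, and

$$
\int_Kc_2(\mathcal V)=24+4\cdot2=32 .
$$

The class $c_2(X)-c_2(\mathcal V)$ therefore has degree $-8$ on the nef divisor $K$. Five-branes wrap effective curves, which have non-negative degree on $K$, so they cannot cancel this anomaly. This proves the second statement.

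## 5. Discussion

The NS5-branes found in refs. [6,7] are not a general consequence of discrete torsion. Among the seven point groups studied here, every torsional orbifold with a consistent torus-Abelian resolution has a supersymmetric one without five-branes. The other five groups fail because they lack the required twisted states or have too many instantons, and five-branes repair neither defect.

The dictionary between twisted states and bundles is taken from refs. [7–9]. The additional ingredient is the shear (7). Without it, the oscillator modes at the fixed points would have poles along the divisors generated by $S_+$, as the bracketed entries of Tables 2 and 3 show. The shear exists only when the residues in (6) sum to zero, so the VEVs have to differ between fixed points.

The conditions (12) involve only divisors that intersect. GLSM anomaly cancellation constrains every pair of gaugings and is known to be stronger than the Bianchi identity [16,17]. No GLSM for the present bundles is constructed here.

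The results have three further limitations. The existence statements concern the leading-order conditions for a heterotic vacuum, so worldsheet instantons and loop corrections are not included. The exclusions concern blowups generated by massless twisted states, as defined in Section 1. Finally, it remains open whether oscillator modes on the fixed tori can resolve the torsional $\mathbb Z_4\times\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_6'$ orbifolds.
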